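\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\bs}{\blacksquare}

\title{A rook formula for the Hilbert series of polyomino rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the numerator of the Hilbert series of a polyomino with at
most one hole is its switching rook polynomial. This settles a conjecture
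of Qureshi, Rinaldo and Romeo on simple polyominoes. With two holes the
formula can fail, which disproves its conjectured extension to all
polyominoes. The proof also shows that the ring of an arbitrary collection
of cells is Cohen--Macaulay exactly when its codimension is the number of
cells.
\end{abstract}

\section{Introduction}

Results of Abhyankar \cite{Ab} and of Herzog and Trung \cite{HT} express
the numerator of the Hilbert series of a ladder determinantal ring as a
count of lattice paths by their turns. Krattenthaler and Rubey \cite{KR}
carried out this count for one-sided ladders. They record the turns of a
path in a two-rowed array, enlarge the set of arrays so that the rows
become easy to choose, and dispose of the superfluous arrays by
cancellation in an alternating sum. In the case of $2\times2$ minors,
Qureshi \cite{Qu} replaced the ladder by an arbitrary polyomino (the
definitions are in Section~\ref{S2}). A polyomino may branch and may have
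holes, so lattice paths are no longer available, and one has to ask what
the numerator counts.

The expected answer involves nonattacking rooks. Ene, Herzog, Qureshi and
Romeo \cite{EHQR} found that the regularity of an $L$-convex polyomino is
the maximal number of such rooks. Rinaldo and Romeo \cite{RR} proved that
the numerator is the rook polynomial for simple thin polyominoes, and
conjectured that this equality characterises the thin polyominoes.
Qureshi, Rinaldo and Romeo \cite{QRR} introduced the \emph{switching} rook
polynomial. They showed that it is the numerator for parallelogram
polyominoes, which are the ladders, and conjectured the same for all
\emph{simple} polyominoes. Jahangir and Navarra \cite{JN} treated frames
and extended the conjecture to \emph{all} polyominoes. Navarra, Qureshi and
Rinaldo \cite{NQR} extended it to all collections of cells and proved it
for certain convex ones. Closed paths and grids are dealt with in
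\cite{CNU,DN}. Each of these proofs is tied to a particular family of
shapes. Likewise, the rings of simple polyominoes are known to be
Cohen--Macaulay \cite{HS,QSS}, but in the presence of holes we are only
aware of results for special families.

In this paper we decide these conjectures (see Corollary~\ref{cor}). The
rook formula holds for every collection of cells with at most one hole,
and so the conjecture of \cite{QRR} is true. It fails for a polyomino with
two holes and for a thin polyomino, and so the general conjectures of
\cite{JN,NQR,RR} are false. For thin polyominoes we determine exactly when
it holds. On the way we obtain a criterion for the Cohen--Macaulay
property that is valid for every shape.

Our method has a parallel in \cite{KR}. In a ladder, a switching class of
rook placements is the same thing as a two-rowed array, and we treat it as
one in general, extracting its two rows one after the other from an
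alternating sum. Cancellation, which is effected by an
involution in \cite{KR}, comes here from the exactness of a Koszul
complex. Exactness is proved by the geometric technique of Kempf, Lascoux
and Weyman \cite[Ch.~5]{We}. The extraction of one row is akin to
Postnikov's count of lattice points in sums of simplices
\cite[Sec.~11]{Po}. A related appearance of the vertex sets of matchings
in Hilbert series is due to Ohsugi and Tsuchiya \cite{OT}.

Section~\ref{S2} contains the definitions and the link with two-rowed
arrays. The criterion and the formula are stated in Section~\ref{S3}, as
Theorems~\ref{thmCM} and~\ref{thmH}, and proved in Section~\ref{S4}. Their
hypotheses concern heights of ideals, and these are computed in
Section~\ref{S5}.

\section{Polyomino rings and the enumeration of rook placements with
respect to switches}\label{S2}

A \emph{cell} is a closed unit square with corners in $\mathbb Z^2$. Let
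$P$ be a finite collection of cells, $|P|$ their number, and $V$ the set
of their corners. We call $P$ a \emph{polyomino} if it is edge-connected,
that is, if any two of its cells are linked by a chain of its cells in
which neighbours share an edge. A \emph{hole} is a bounded component of
the complement of the union of the cells. Equivalently, it is a finite
edge-connected component of the set of cells not in $P$. We call $P$
\emph{simple} if it has no hole, and \emph{thin} if no four of its cells
form a $2\times2$ square.

A lattice rectangle $[i,i']\times[j,j']$ with $i<i'$ and $j<j'$ is
\emph{inner} if all its cells belong to $P$. Let $K$ be a field. The ideal
$I_P$ of $K[x_v:v\in V]$ is generated by the \emph{inner minors}
\[
x_{i,j}\,x_{i',j'}-x_{i,j'}\,x_{i',j},
\]
one for each inner rectangle, and $K[P]$ is the quotient ring. Its Hilbert
series has the form $h_P(z)/(1-z)^{\dim K[P]}$. Comparison of linear terms
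shows that the coefficient of $z$ in $h_P(z)$ is $\hgt I_P$. The following
fact is well known (cf.\ \cite{HHM}).

\begin{lemma}\label{lem}
Some minimal prime of $I_P$ has height $|P|$. In particular,
$\hgt I_P\le|P|$.
\end{lemma}

\begin{proof}
If all variables are nonzero, the quotient of the two terms of an inner
minor is the product of the corresponding quotients for the cells of the
rectangle. The exponent vectors of the $|P|$ quotients attached to cells
are linearly independent, since the upper right corner of the
lexicographically largest cell of any subcollection lies in no other cell
of it. So the zeros of $I_P$ in the torus form a subgroup of codimension
$|P|$.
\end{proof}

We say that $P$ has \emph{full height} if $\hgt I_P=|P|$. This includes
the empty collection.

A \emph{horizontal strip} is a maximal run of adjacent cells of $P$ in one
row, and \emph{vertical strips} are defined likewise. A \emph{rook
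placement} is a set of cells of $P$, no two in the same strip. If two
rooks occupy diagonally opposite corner cells of an inner rectangle, a
\emph{switch} moves them to the other two corner cells. Switches generate
an equivalence relation. The \emph{switching rook polynomial} is
\[
\rho_P(z)=\sum_{k\ge0}\rho_kz^k,
\]
where $\rho_k$ is the number of classes of placements of $k$ rooks. For
thin $P$ there are no switches, and $\rho_P$ is the ordinary rook
polynomial.

The conjectures of the Introduction assert that $h_P=\rho_P$. Since
$\rho_1=|P|$, this forces $P$ to have full height. Hence it is equivalent
to
\begin{equation}\label{eqH}
\sum_{n\ge0}\dim_KK[P]_n\,z^n=\frac{\rho_P(z)}{(1-z)^{|V|-|P|}}.
\end{equation}

\begin{remark}
A switch preserves the set of occupied horizontal strips and the set of
occupied vertical strips. We think of these two sets as the two rows of an
array. Suppose that $P$ is a ladder, so that with any two cells, one
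north-west of the other, it contains the rectangle which they span. Then
each class has exactly one member $(a_1,b_1),\dots,(a_k,b_k)$ with
$a_1<\dots<a_k$ and $b_1<\dots<b_k$. These are the two-rowed arrays that
list the north-east turns of a path in \cite{KR}, and \eqref{eqH} is the
known formula for one path (see also \cite{Ru}). In a polyomino with
holes, several classes may have the same two rows.
\end{remark}

\section{The rook formula}\label{S3}

We begin with the criterion on which the formula rests.

\begin{theorem}\label{thmCM}
Let $P$ be any finite collection of cells. Then $K[P]$ is
Cohen--Macaulay if and only if $P$ has full height.
\end{theorem}

Let $P'$ consist of the cells of $P$ whose upper neighbour is in $P$, and
let $P''$ consist of the cells of $P'$ whose right neighbour is in $P'$.

\begin{theorem}\label{thmH}
If $P$, $P'$ and $P''$ have full height, then \eqref{eqH} holds.
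\end{theorem}

Together with the computations of Section~\ref{S5}, these theorems give
the results announced in the Introduction.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[\rm(a)] If $P$ has at most one hole, in particular if $P$ is a
simple polyomino, then $K[P]$ is Cohen--Macaulay and $h_P=\rho_P$. The
regularity of $K[P]$ is the maximal number of nonattacking rooks on $P$.
\item[\rm(b)] If $P$ is thin, then $h_P$ is the rook polynomial of $P$ if
and only if $K[P]$ is Cohen--Macaulay, and this happens if and only if $P$
has full height.
\item[\rm(c)] There are a polyomino with two holes and a thin polyomino
for which $K[P]$ is not Cohen--Macaulay and $h_P\ne\rho_P$.
\end{enumerate}
\end{corollary}

\begin{remark}
(1) By Lemma~\ref{lem} and Theorem~\ref{thmCM}, the ring $K[P]$ is
Cohen--Macaulay as soon as it is equidimensional. In particular, it is
Cohen--Macaulay whenever $I_P$ is prime.

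(2) The ring of a simple polyomino is a domain \cite{HS,QSS}. By Stanley's
theorem \cite[Theorem~4.4]{St}, a Cohen--Macaulay standard graded domain
is Gorenstein exactly when the numerator of its Hilbert series is
palindromic. So a simple polyomino is Gorenstein if and only if $\rho_P$
is palindromic.

(3) We have not decided whether the hypotheses on $P'$ and $P''$ can be
dropped from Theorem~\ref{thmH}. They hold automatically in cases (a) and
(b) of the corollary. Without them, Proposition~\ref{propPhi} below still
gives the Hilbert function of every Cohen--Macaulay ring $K[P]$, as an
alternating sum. We make no claim about the regularity of the rings that
are not Cohen--Macaulay.
\end{remark}

\begin{example}
The polyominoes of part (c) are the following, with cells drawn in black:
\[
P_1=\begin{matrix}
\cdot&\bs&\bs&\bs&\cdot\\
\bs&\bs&\bs&\cdot&\bs\\
\bs&\cdot&\bs&\bs&\bs\\
\cdot&\bs&\bs&\bs&\cdot
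\end{matrix}
\qquad\qquad
P_2=\begin{matrix}
\cdot&\cdot&\bs&\bs&\cdot\\
\cdot&\bs&\bs&\cdot&\bs\\
\bs&\bs&\cdot&\bs&\bs\\
\bs&\cdot&\bs&\bs&\cdot\\
\bs&\bs&\bs&\cdot&\cdot
\end{matrix}
\]
The first has $14$ cells and two holes, and the second is thin and has
$15$ cells. We shall see in Proposition~\ref{propEx} that their ideals
have heights at most $13$ and $14$. So $h_P$ and $\rho_P$ already differ
in the coefficient of $z$.
\end{example}

\section{Proof of Theorems~\ref{thmCM} and~\ref{thmH}}\label{S4}

The proof has three steps. In Subsections~\ref{SS1} and~\ref{SS2} we pass
to a larger ring, whose monomials are flows in a directed graph, and we
write down a complex whose Euler characteristic is an explicit alternating
sum. In Subsections~\ref{SS3} and~\ref{SS4} we show that, in the case of
full height, everything in this complex cancels except for the ring we
want. This yields Theorem~\ref{thmCM}. In Subsections~\ref{SS5}
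and~\ref{SS6} we use the alternating sum twice, once for each row of the
array, and obtain Theorem~\ref{thmH}.

\subsection{Bands}\label{SS1}

We need shapes that are slightly more general than unions of cells. A
\emph{figure} $X$ is a finite union of lattice points, closed unit edges
and cells of the square lattice. Let $K[X]$ be the polynomial ring on the
lattice points of $X$ modulo the inner minors of the collection of its
cells. We say that $X$ has full height if this collection does. Put
\[
d=\#\{\text{lattice points of }X\}-\#\{\text{cells of }X\},
\]
so that full height means $\dim K[X]=d$.

A \emph{vertical line} of $X$ is a maximal vertical lattice segment in
$X$, possibly a single point. \emph{Horizontal lines} are defined
likewise. The inner minors are homogeneous for the degree in the variables
of each line. We write $K[X]_{\mathbf a,\mathbf c}$ for the component of
degree $\mathbf a=(a_\ell)$ in the vertical lines and of degree $\mathbf
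c$ in the horizontal lines. Omitting one of the two indices means summing
over it.

A \emph{band} of \emph{thickness} $m\ge0$ is a lattice rectangle
$[i,i']\times[j,j+m]\subseteq X$, with $i=i'$ allowed, such that the
interval $[i,i']$ is maximal. We call $[j,j+m]$ its \emph{range}. Distinct
bands with the same range are disjoint. The bands of thickness $0$ are the
horizontal lines.

Let $B$ be a band with range $[j,j']$, where $j<j'$. We denote by $B^-$
and $B^+$ the bands with ranges $[j,j'-1]$ and $[j+1,j']$ that meet $B$.
If $B$ has thickness at least $2$, we put $B^0=(B^-)^+=(B^+)^-$. For a
vertical line $\ell$, let $B(\ell)$ be the band that contains $\ell$ and
has the same range as $\ell$.

A vertical line has one lattice point more than it has edges. A band of
thickness $1$ has one vertical edge more than it has cells. Hence
\begin{equation}\label{eqd}
d=\#\{\text{vertical lines}\}+\#\{\text{bands of thickness }1\}.
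\end{equation}

\subsection{The alternating sum}\label{SS2}

Take a variable $y_B$ for each band. For $B$ of positive thickness, let
$T_B$ be the operator on polynomials which is linear over the other
variables and satisfies
\begin{equation}\label{eqT}
T_B(y_B^n)=\sum_{r+s=n}y_{B^-}^ry_{B^+}^s
-y_{B^0}\sum_{r+s=n-1}y_{B^-}^ry_{B^+}^s.
\end{equation}
Here $r,s\ge0$, and the second sum is omitted if $B$ has thickness $1$.
Let $\Phi_X$ be the composite of all the $T_B$, thicker bands being
treated first. Its values involve only the variables of the horizontal
lines.

\begin{proposition}\label{propPhi}
If $X$ has full height, then $K[X]$ is Cohen--Macaulay, and for every
$\mathbf a$ we have
\[
\sum_{\mathbf c}\dim_KK[X]_{\mathbf a,\mathbf c}\;\mathbf y^{\mathbf c}
=\Phi_X\Big(\prod_\ell y_{B(\ell)}^{a_\ell}\Big).
\]
\end{proposition}

To prove this, consider the directed graph whose nodes are the bands and
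one source. It has an arrow $t_\ell$ from the source to $B(\ell)$ for each
vertical line $\ell$. It has arrows $u_B\colon B\to B^-$ and $v_B\colon
B\to B^+$ for each band $B$ of positive thickness. We grade the polynomial
ring on the arrows by
\[
\deg t_\ell=e_{B(\ell)},\qquad \deg u_B=e_{B^-}-e_B,\qquad
\deg v_B=e_{B^+}-e_B,
\]
where the $e_B$ are independent basis vectors. For each of the $N$ bands
of thickness at least $2$, the binomial
\[
f_B=u_Bv_{B^-}-v_Bu_{B^+}
\]
has degree $e_{B^0}-e_B$. Form the Koszul complex on these binomials. Let
$\cC$ be the part of it whose degree vanishes at every band of positive
thickness. This is a differential graded algebra
\[
\cC\colon\quad 0\to\cC_N\to\dots\to\cC_1\to\cC_0=R,\qquad
\cC_j=\bigoplus_{|J|=j}M_J.
\]
Here $J$ runs over sets of bands of thickness at least $2$, and $M_J$ is
spanned by the monomials $m$ for which $\deg m+\sum_{B\in J}(e_{B^0}-e_B)$
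vanishes at the bands of positive thickness.

The complex $\cC$ is graded by the exponents $\mathbf a$ of the $t_\ell$
and by the degree $\mathbf c$ at the horizontal lines. Its part of degree
$\mathbf a$ is finite-dimensional, since the graph has no directed cycle.
The Euler characteristic of this part, weighted by $\mathbf y^{\mathbf
c}$, is the constant term, in the variables of positive thickness, of
\[
\prod_\ell y_{B(\ell)}^{a_\ell}\;\prod_{B}
\frac{1-y_{B^0}/y_B}{(1-y_{B^-}/y_B)(1-y_{B^+}/y_B)}.
\]
The second product is over the bands of positive thickness, the
denominators are expanded as geometric series, and the numerator is $1$
for thickness $1$. We take constant terms in order of decreasing
thickness. At the band $B$, this is precisely the operator \eqref{eqT}. So
the Euler characteristic is the right-hand side in
Proposition~\ref{propPhi}. It remains to determine the homology of $\cC$.

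\subsection{The homology in degree zero is $K[X]$}\label{SS3}

This step needs no hypothesis on $X$. The monomials of $R$ are the
\emph{flows}: at each band of positive thickness, as many arrows enter as
leave. A \emph{route} is a directed path from the source to a horizontal
line. Every flow is a product of routes.

Along a route that starts with $t_\ell$, the range shrinks by one unit at
each step, and each band contains the segment of $\ell$ with its range.
The route therefore ends at a horizontal line that meets $\ell$. We call
the common point the \emph{label} of the route. Every lattice point of $X$
is a label. Two routes with the same label differ only in the order of
their $u$-steps and $v$-steps. So they are linked by the relations $f_B$
and are equal in $H_0(\cC)$.

Sending $x_v$ to the class of a route with label $v$ thus defines a
surjection from the polynomial ring onto $H_0(\cC)$. It kills the inner
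minors. Indeed, let an inner rectangle have its vertical sides on $\ell$
and $\ell'$, and let $B$ be the band with the same range that contains it.
Take a route through $B$ labelled by its lower left corner and another one
labelled by its upper right corner. Exchanging their parts after $B$ does
not change the product, and it produces routes labelled by the other two
corners. We obtain a surjection $\psi\colon K[X]\to H_0(\cC)$.

Conversely, decompose a flow into routes and multiply the variables of
their labels. A decomposition amounts to a bijection between the entering
and the leaving arrows, counted with multiplicity, at each band $B$ of
positive thickness. Changing one such bijection by a transposition
replaces two labels $(i,j),(i',j')$ by $(i,j'),(i',j)$. All four points
lie in $B$, so the product does not change in $K[X]$. This defines a ring
homomorphism $R\to K[X]$.

The image of $\cC_1$ is spanned by the elements $mf_B$ for which
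$mu_Bv_{B^-}$ is a flow. We can decompose this flow so that one route uses
$u_B$ and then $v_{B^-}$. Replacing these two steps by $v_B$ and $u_{B^+}$
preserves its label. So our homomorphism kills $mf_B$, and it induces an
inverse of $\psi$. Both maps respect the degrees $\mathbf a$ and $\mathbf
c$.

\subsection{The higher homology vanishes}\label{SS4}

Let $D$ be the number of vertical lines plus the number of bands of
positive thickness. By \eqref{eqd} we have $D=d+N$. Let $S$ be the
polynomial ring with one variable for each route, and let $n$ be the
number of routes. Then $R$ is a quotient of $S$. We first show that each
$M_J$ is a finitely generated $S$-module with
\begin{equation}\label{eqpd}
\operatorname{pd}_SM_J\le n-D.
\end{equation}

We need one inequality. For a band $B$ of positive thickness, let $p_B$ be
the number of bands $C$ with $C^-=B$ or $C^+=B$. Let $s_B$ be the number
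of bands $C$ with $C^0=B$, and let $q_B$ be the number of vertical lines
with $B(\ell)=B$. Then
\begin{equation}\label{eqpqs}
p_B+q_B-s_B\ge1.
\end{equation}
If $p_B=0$, then $s_B=0$, and the left side of $B$ cannot be prolonged
within $X$, so that $q_B\ge1$. Suppose that $p_B\ge1$. The bands with
$C^-=B$ project to pairwise disjoint intervals of the horizontal axis, and
so do the bands with $C^+=B$. A band $C$ with $C^0=B$ is determined by the
pair $(C^+,C^-)$, which gives two intersecting intervals, one from each
family. There are at most $p_B-1$ such pairs. This follows by induction,
because an interval with leftmost right end meets at most one interval of
the other family. So \eqref{eqpqs} holds.

Now we build a tower $Y$ of $\mathbb P^1$-bundles. Start with a point, and
put $\cL_B=\mathcal O$ for the bands of thickness $0$. For the other
bands, in order of increasing thickness, form the bundle of rank one
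quotients
\[
\cL_{B^-}\oplus\cL_{B^+}\longrightarrow\cL_B,
\]
and identify the two components of this map with $u_B$ and $v_B$. For
$k\ge-1$, the direct image of $\cL_B^k$ under this step of the tower is
$\Sym^k(\cL_{B^-}\oplus\cL_{B^+})$, which is zero for $k=-1$, and the
higher direct images vanish. Taking this direct image can only increase
the exponents of the thinner bands. Descending the tower, we obtain:
\begin{itemize}
\item[$(*)$] If $k_B\ge-1$ for all bands of positive thickness, then
$\bigotimes_B\cL_B^{k_B}$ has no higher cohomology. Its sections have as a
basis the monomials in the $u_B$ and $v_B$ of degree $-k_B$ at each such
band.
\end{itemize}

Let $Z=\Spec_Y\Sym\big(\bigoplus_\ell\cL_{B(\ell)}\big)$. This is a smooth
variety of dimension $D$. The bundle $\cL_{B(\ell)}$ is generated by the
sections that come from the routes starting with $t_\ell$. So $Z$ is
closed in $Y\times\Spec S$, and $Z\to\Spec S$ is projective. With
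pull-backs suppressed, the canonical bundle is
\[
\omega_Z=\bigotimes_{B}\big(\cL_B^{-2}\otimes\cL_{B^-}\otimes\cL_{B^+}\big)
\otimes\bigotimes_\ell\cL_{B(\ell)},
\]
the first product being over the bands of positive thickness. Put
$\cM_J=\bigotimes_{B\in J}(\cL_B^{-1}\otimes\cL_{B^0})$.

For a line bundle $\cM$ that is pulled back from $Y$, we have
\[
H^i(Z,\cM)=\bigoplus_{\mathbf a\ge\mathbf 0}
H^i\Big(Y,\cM\otimes\bigotimes_\ell\cL_{B(\ell)}^{a_\ell}\Big).
\]
All exponents in $\cM_J$ are at least $-1$. So $(*)$ shows that $\cM_J$
has no higher cohomology on $Z$ and that $H^0(Z,\cM_J)=M_J$. In
particular, $M_J$ is finitely generated over $S$. Grothendieck duality for
the projective morphism $Z\to\Spec S$ \cite[Theorem~III.11.1]{Ha} now
gives
\[
\Ext^i_S(M_J,S)\cong H^{\,i-n+D}\big(Z,\omega_Z\otimes\cM_J^{-1}\big).
\]
The exponent of $\cL_B$ in $\omega_Z\otimes\cM_J^{-1}$ is at least
$-2+p_B+q_B-s_B$, and by \eqref{eqpqs} this is at least $-1$. By $(*)$,
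the right-hand side vanishes for $i>n-D$. This proves \eqref{eqpd}.

Assume now that $X$ has full height. The homology modules of $\cC$ are
modules over $H_0(\cC)=K[X]$, so their supports have dimension at most
$d$. Suppose that $\bigoplus_{j>0}H_j(\cC)$ is not zero, and let
$\mathfrak p\subset S$ be a minimal prime of its support. Then
$\hgt\mathfrak p\ge n-d$. By \eqref{eqpd} and the Auslander--Buchsbaum
formula, each nonzero $(\cC_j)_{\mathfrak p}$ has depth at least
$D-d=N\ge j$.

The acyclicity lemma of Peskine and Szpiro \cite[Lemme~1.8]{PS} applies to
a finite complex of finitely generated modules over a Noetherian local
ring whose $j$-th term has depth at least $j$. It says that, if the
homology in positive degrees has finite length, then that homology is
zero. For $\cC_{\mathfrak p}$ this contradicts the choice of $\mathfrak
p$.

Thus $\cC$ is a resolution of $K[X]$, which proves the formula in
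Proposition~\ref{propPhi}. Moreover, \eqref{eqpd} gives
$\operatorname{pd}_SK[X]\le n-D+N=n-d$. So $K[X]$ has depth at least $d$
and is Cohen--Macaulay. Proposition~\ref{propPhi} is proved.

It contains one direction of Theorem~\ref{thmCM}. For the other, all
minimal primes of a Cohen--Macaulay graded ring have the same dimension,
and Lemma~\ref{lem} applies. \qed

\subsection{Extraction of the first row}\label{SS5}

For a figure $X$, let $X'$ be the set of points $p$ such that the segment
from $p$ to $p+(0,1)$ lies in $X$. This is again a figure. If $P$ is the
collection of cells of $X$, then $P'$ is that of $X'$.

The rectangle $[i,i']\times[j,j+m]$ with $m\ge1$ lies in $X$ if and only
if $[i,i']\times[j,j+m-1]$ lies in $X'$. So the bands of $X$ of thickness
$m\ge1$ correspond to the bands of $X'$ of thickness $m-1$. The vertical
lines of $X$ of positive length correspond to the vertical lines of $X'$.
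These correspondences respect $B^-$, $B^+$, $B^0$ and $B(\ell)$ whenever
these are defined in $X'$. We identify a set of lines with its vector of
zeros and ones.

\begin{proposition}\label{propRow}
If $X$ and $X'$ have full height, then
\[
\dim_KK[X]_{\mathbf a}
=\sum_{\mathbf b}\prod_\ell\binom{a_\ell}{b_\ell}
\sum_{A}\dim_KK[X']_{\mathbf b,A}.
\]
Here $A$ runs over the sets of horizontal lines of $X'$, and $b_\ell=0$
whenever $\ell$ is a single point.
\end{proposition}

\begin{proof}
Let $\Psi$ be the part of $\Phi_X$ that comes from the bands of thickness
at least $2$, and put $F=\Psi\big(\prod_\ell y_{B(\ell)}^{a_\ell}\big)$.
By Proposition~\ref{propPhi}, we obtain $\dim_KK[X]_{\mathbf a}$ from $F$
by setting the variables of thickness $0$ equal to $1$, and by replacing
$y_B^k$ with $k+1$ for each $B$ of thickness $1$.

Let $\tau$ be the substitution $y_B\mapsto1+y_B$, made for all bands at
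once. The number $k+1$ is the sum of the coefficients of $y^0$ and $y^1$
in $(1+y)^k$. Hence we also obtain $\dim_KK[X]_{\mathbf a}$ by setting the
variables of thickness $0$ equal to $0$ in $\tau F$, and adding the
coefficients of all squarefree monomials.

For $B$ of thickness at least $2$, formula \eqref{eqT} can be written as
\[
T_Bf=\frac{(y_{B^-}-y_{B^0})\,f|_{y_B=y_{B^-}}
-(y_{B^+}-y_{B^0})\,f|_{y_B=y_{B^+}}}{y_{B^-}-y_{B^+}}.
\]
The coefficients involve only differences of variables, so $T_B$ commutes
with $\tau$. Therefore
\[
\tau F=\sum_{\mathbf b}\prod_\ell\binom{a_\ell}{b_\ell}\;
\Psi\Big(\prod_\ell y_{B(\ell)}^{b_\ell}\Big).
\]
Now set the variables of thickness $0$ equal to $0$. A term vanishes if
$b_\ell>0$ for a line $\ell$ that is a point. For the bands of thickness
$2$, the second sum in \eqref{eqT} disappears, so that $\Psi$ becomes
$\Phi_{X'}$. Proposition~\ref{propPhi}, applied to $X'$, completes the
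proof.
\end{proof}

\subsection{Extraction of the second row}\label{SS6}

Let $P$ be as in Theorem~\ref{thmH}, and let $X$ be the union of its
cells. The bands of thickness $1$ in $X$, and hence the horizontal lines
of $X'$, correspond to the horizontal strips of $P$. Let $\sigma$ be their
number, and let $\lambda$ be the number of vertical lines of $X$. By
\eqref{eqd} we have $\lambda+\sigma=|V|-|P|$.

Multiply the identity of Proposition~\ref{propRow} by $z^{|\mathbf a|}$
and sum over $\mathbf a$. We use $\sum_a\binom abz^a=z^b/(1-z)^{b+1}$, and
the fact that only terms with $|\mathbf b|=|A|$ contribute. With
$w=z/(1-z)$, the Hilbert series of $K[P]$ becomes
\begin{equation}\label{eqfirst}
\frac1{(1-z)^\lambda}\sum_Aw^{|A|}\dim_KK[X']_A,
\end{equation}
where $A$ runs over the sets of horizontal strips.

Next let $X''$ be the set of points $p$ with $p+[0,1]^2\subseteq X$. It
arises from $X'$ as $X'$ arises from $X$, with the two coordinates
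interchanged, and its collection of cells is $P''$. The lattice points of
$X''$ correspond to the cells of $P$, and its lines correspond to the
strips of $P$. Its inner rectangles correspond to the inner rectangles of
$P$ with at least two rows and two columns, corners corresponding to
corner cells.

Consequently, the monomials of degree at most $1$ in every line of $X''$
are the rook placements on $P$, and the inner minors of $X''$ act on them
as the switches. Since these minors are differences of monomials, the
equivalence classes of monomials form a basis of $K[X'']$. Thus the
component of $K[X'']$ that belongs to a set $A_0$ of horizontal strips and
a set $A_1$ of vertical strips has dimension equal to the number of
switching classes with the two rows $A_0$ and $A_1$.

Apply Proposition~\ref{propRow} to $X'$, with the coordinates interchanged
and with $\mathbf a=A$. This gives
\[
\dim_KK[X']_A=\sum_{A_0\subseteq A}c(A_0),
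\]
where $c(A_0)$ is the number of switching classes that occupy exactly the
horizontal strips in $A_0$. Finally,
\[
\sum_{A\supseteq A_0}w^{|A|}=w^{|A_0|}(1+w)^{\sigma-|A_0|}
=\frac{z^{|A_0|}}{(1-z)^\sigma}.
\]
So \eqref{eqfirst} equals $\rho_P(z)/(1-z)^{\lambda+\sigma}$, and
Theorem~\ref{thmH} is proved. \qed

\section{Computation of heights}\label{S5}

To apply the two theorems we must be able to recognise full height. We do
so for collections with at most one hole and for thin collections, and
then we show how full height can fail. The argument with induced cycles in
the next proof is adapted from the one for simple polyominoes in
\cite{QSS}.

\begin{proposition}\label{propHole}
If $P$ has at most one hole, then $P$, $P'$ and $P''$ have full height.
\end{proposition}

\begin{proof}
A cell that is not in $P'$ either is not in $P$ or is adjacent to a cell
that is not in $P$. So every hole of $P'$ contains a hole of $P$. The same
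applies to $P''$ and $P'$. It therefore suffices to treat $P$ itself.

Let $X$ be the union of the cells. The number of holes is the first Betti
number of $X$. Both this number and the height are additive over the
connected components of $X$. So we may assume that $X$ is connected and
has $g\le1$ holes. Let $L$ be the number of its lines, horizontal and
vertical together. Euler's formula gives
\begin{equation}\label{eqEuler}
L=|V|-|P|+1-g.
\end{equation}

For a nonempty set $W\subseteq V$, consider the zeros $x$ of $I_P$, over
the algebraic closure of $K$, whose support is exactly $W$. By
Lemma~\ref{lem}, it is enough to show that they form a set of dimension at
most $|V|-|P|$. We may assume that such zeros exist. Then an inner
rectangle with three corners in $W$ has all four corners in $W$.

Let $G$ be the bipartite graph whose nodes are the lines of $X$, and in
which each $v\in V$ is an edge joining the two lines through $v$. Let
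$G_W$ be the subgraph formed by the edges in $W$. Choose a point $o$
outside $X$, lying in the hole if there is one. A closed walk in $G_W$
that starts at a horizontal line and has edges $v_1,\dots,v_{2k}$ traces a
closed curve in $X$ with these corners. We attach to it the winding number
of this curve around $o$, and the \emph{holonomy}
\[
x_{v_1}x_{v_2}^{-1}x_{v_3}\cdots x_{v_{2k}}^{-1}.
\]
Both extend to homomorphisms on $H_1(G_W,\mathbb Z)$. We claim that a
closed walk of winding number $0$ has holonomy $1$.

Let $\Pi$ be the universal cover of $\mathbb R^2\setminus\{o\}$. It is a
flat surface homeomorphic to the plane. Let $\tilde X\subset\Pi$ be the
preimage of $X$, and let $\tilde G$ be the graph of the lifted lines. We
first show that every induced cycle of $\tilde G$ has length $4$ and lies
over the boundary of an inner rectangle.

Two lines of an induced cycle meet only if they are consecutive. So the
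cycle traces a simple closed curve, which bounds a compact disc
$\Delta\subset\Pi$. Each point of $\mathbb R^2\setminus\{o\}$ outside $X$
can be joined to $o$ or to infinity by a path that avoids $X$, and a lift
of this path leaves every compact subset of $\Pi$. Hence
$\Delta\subseteq\tilde X$.

Suppose that $\Delta$ has a reflex corner. Prolong the horizontal side at
this corner into $\Delta$ until it reaches the boundary again. The
prolongation belongs to the same lifted line, so this line meets a third
vertical line of the cycle. That is impossible in an induced cycle. Thus
all corners are convex, and by the Gauss--Bonnet formula there are four of
them. The curve projects to the boundary of a rectangle. The image of
$\Delta$ covers this rectangle, which is therefore inner.

Now a closed walk of winding number $0$ lifts to a closed walk in $\tilde
G$. So it suffices to prove the claim for a cycle of $\tilde G$ whose
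edges lie over $W$. We use induction on its length. If the cycle is
induced, its holonomy is $1$ because $x$ annihilates the corresponding
inner minor. Otherwise, choose a chord that cuts off a shortest arc. The
arc and the chord form an induced cycle, so they are the four corners of
an inner rectangle. Three of these lie in $W$, and hence so does the
fourth. Replacing the arc by the chord shortens the cycle and preserves
its holonomy. This proves the claim.

Let $\Gamma$ be a component of $G_W$ with $n_\Gamma$ nodes. By the claim,
the holonomy on $H_1(\Gamma,\mathbb Z)$ factors through the group of
winding numbers, which is free of rank at most $g$. So the restriction of
$x$ to $\Gamma$ is determined by its values on a spanning tree and at most
$g$ further values. Since $g-1\le0$ and $G_W$ has at least one component,
the dimension in question is at most
\[
\sum_\Gamma(n_\Gamma-1+g)\le L-1+g.
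\]
By \eqref{eqEuler}, the right-hand side is $|V|-|P|$.
\end{proof}

\begin{proposition}\label{propThin}
If $P$ is thin, then $P'$ and $P''$ have full height.
\end{proposition}

\begin{proof}
Here $P''$ is empty, and no two cells of $P'$ are horizontal neighbours.
Give $x_{i,j}$ the weight $(-1)^ij$, and take a monomial order that
refines these weights. The minor of the cell $[i,i+1]\times[j,j+1]$ has
leading term $x_{i,j+1}x_{i+1,j}$ for even $i$, and $x_{i,j}x_{i+1,j+1}$
for odd $i$.

Cells in the same column have coprime leading terms. Two cells of $P'$ in
adjacent columns share at most one corner. This corner lies on diagonals
of the same direction in both cells, and only one of the two leading terms
uses that direction. So the leading terms of the $|P'|$ cell minors are
pairwise coprime, and these minors form a regular sequence.
\end{proof}

\begin{proposition}\label{propEx}
\begin{enumerate}
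\item[\rm(a)] Let $a,b\ge3$. From the cells of $[0,a]\times[0,b]$ remove
the four corner cells and $g$ further cells, no two of the latter in the
same row or column, and none of them in an outermost row or column. The
remaining collection $P$ satisfies $\hgt I_P\le|P|-g+1$. In particular,
$\hgt I_{P_1}\le13$.
\item[\rm(b)] We have $\hgt I_{P_2}\le14$.
\end{enumerate}
\end{proposition}

\begin{proof}
If both ends of one side of an inner rectangle lie in a set $U$, then its
minor lies in the ideal $(x_v:v\in U)$.

(a) Let $U$ consist of the $(a-1)(b-1)$ lattice points in the interior of
$[0,a]\times[0,b]$. An inner rectangle cannot meet two adjacent sides of
$[0,a]\times[0,b]$, because the corner cells are missing. If it meets at
most one side, then it has a side with both ends in $U$. Every other inner
rectangle is a union of complete columns or a union of complete rows.

There are $a-2-g$ complete columns and $b-2-g$ complete rows. A maximal
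block of $k$ adjacent complete columns or rows contributes the $2\times2$
minors of a generic $2\times(k+1)$ matrix, and these generate an ideal of
height $k$. The matrices of different blocks have no variable in common,
and none of their variables is indexed by $U$. Thus $I_P$ is contained in
an ideal of height
\[
(a-1)(b-1)+(a-2-g)+(b-2-g)=ab-3-2g.
\]
Since $|P|=ab-4-g$, this equals $|P|-g+1$. The polyomino $P_1$ is a case
with $a=5$, $b=4$ and $g=2$.

(b) Place $P_2$ in $[0,5]^2$, and let $U=\{2,3,4\}^2$. Let $P_0$ consist
of the five cells of $P_2$ in the bottom row or the left column. None of
their corners is in $U$. The inner rectangles that are not contained in
$P_0$ are the other ten cells, the five dominoes
\[
[0,2]\times[2,3],\quad [1,2]\times[2,4],\quad [1,3]\times[3,4],\quad
[2,3]\times[3,5],\quad [2,4]\times[4,5],
\]
and the mirror images of these dominoes in the diagonal. Each of them has
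a side with both ends in $U$. So $I_{P_2}$ is contained in $(x_v:v\in
U)+I_{P_0}$. By Lemma~\ref{lem}, this ideal has height at most $9+5$.
\end{proof}

If the removed cells in (a) are far from each other and from the boundary,
then $P$ is a polyomino with $g$ holes. So the difference $|P|-\hgt I_P$
is unbounded on polyominoes.

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) follows from Proposition~\ref{propHole} and the two theorems,
because the regularity of a Cohen--Macaulay standard graded ring is the
degree of the numerator of its Hilbert series. For (b), recall from
Section~\ref{S2} that $h_P=\rho_P$ forces full height. The converse
follows from Proposition~\ref{propThin} and Theorem~\ref{thmH}, and the
remaining equivalence is Theorem~\ref{thmCM}. Finally, by
Proposition~\ref{propEx}, neither $P_1$ nor $P_2$ has full height. So
their rings are not Cohen--Macaulay and $h_P\ne\rho_P$ for both, which is
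(c).
\end{proof}

\end{document}
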